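\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\ad}{\dim_\textup{A}}
\newcommand{\hd}{\dim_\textup{H}}
\newcommand{\R}{\mathbb{R}}

\title{Lacunary sequences and the Assouad dimension of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Fraser and K\"aenm\"aki: every upper semi-continuous function $\phi\colon G(1,2)\to[0,1]$ has the form $\pi\mapsto\ad\pi F$ for a compact planar set $F$ of Assouad dimension zero. Our set is a lacunary sequence together with its limit, and all the dimensions are found by counting points, without weak tangents. The same argument determines all attainable functions: they are those for which every set $\{\phi\geq s\}$ is a $G_\delta$ set.
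\end{abstract}

\section{Projections and Assouad dimension}

Marstrand's theorem \cite{marstrand} says that the orthogonal projection of a Borel set $F\subseteq\R^2$ onto almost every line has Hausdorff dimension $\min\{1,\hd F\}$. The packing and box dimensions of the projections of a compact set are also almost surely constant; see the survey \cite{survey}. Let $G(1,2)$ be the set of lines through the origin, and let $\pi$ denote both a line and the orthogonal projection onto it. For the Assouad dimension, Fraser and Orponen \cite{FO} proved that
\[
\ad\pi F \ \geq \ \min\{1,\ad F\}
\]
for almost every $\pi\in G(1,2)$. Orponen \cite{orponen} showed that the exceptional lines form a set of Hausdorff dimension zero, and Wu \cite{wu} that there are only countably many. On the other hand, it was found in \cite{FO} that $\ad\pi F$ need not be almost surely constant. Fraser and K\"aenm\"aki \cite{FK} then showed that it can be any upper semi-continuous function of $\pi$ with values in $[0,1]$. See \cite[Section 10.2]{book} for more background, and \cite{FFK} for related unbounded examples for the Assouad spectrum. This note gives a simpler proof of the theorem of Fraser and K\"aenm\"aki. Theirs is the only earlier proof known to us.

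We use the definition of the Assouad dimension by separated sets, which goes back to Assouad \cite{assouad}; see also \cite{luukkainen}. The \emph{spread} $\Delta(P)$ of a finite set $P\subset\R^d$ is the ratio of the largest to the smallest distance between distinct points of $P$, with $\Delta(P)=1$ if $\#P\leq1$. It is invariant under scaling and does not increase on passing to a subset. For a non-empty set $E\subseteq\R^d$,
\begin{equation}\label{def}
\ad E \ = \ \inf\big\{\, s\geq0 \ : \ (\exists\, C>0)\ (\forall\text{ finite }P\subseteq E)\ \ \#P\leq C\Delta(P)^s \,\big\}.
\end{equation}
This agrees with the definition by covers, which asks that $B(x,R)\cap E$ be covered by $C(R/r)^s$ open sets of diameter at most $r$ whenever $x\in E$ and $0<r<R$. Indeed, each such set contains at most one point of a $2r$-separated set. Conversely, a maximal $r/2$-separated subset of $B(x,R)\cap E$ has spread at most $4R/r$, and the open balls of radius $r/2$ about its points form a cover.

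\section{Results}

The theorem we prove is the main result of \cite{FK}.

\begin{thm}[Fraser and K\"aenm\"aki]\label{main}
Let $\phi\colon G(1,2)\to[0,1]$ be upper semi-continuous. Then some compact set $F\subset\R^2$ satisfies $\ad F=0$ and $\ad\pi F=\phi(\pi)$ for every $\pi\in G(1,2)$.
\end{thm}

We keep the basic idea of \cite{FK}: the set $F$ consists of finite pieces accumulating at the origin, and in suitable coordinates each piece pairs points of a Cantor set with the terms of a geometric progression. In \cite{FK} the progression has ratio $2$, the pieces are stretched and placed along a parabola, and their directions come from a quantitative separability lemma. The upper bound for $\ad\pi F$ then requires a case analysis of all weak tangents of $\pi F$, together with the theorem that the Assouad dimension is the Hausdorff dimension of some weak tangent \cite{furstenberg,KOR}.

We instead make the ratio of the progression large compared with the reciprocal of the smallest gap between the Cantor points. A single inequality, \eqref{key} below, then controls all projections of a piece. The directions come from finite nets, and the pieces are assembled by scaling alone. The proof, in Section \ref{proof}, relies on no outside results.

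Fraser and K\"aenm\"aki ask in \cite[Section 4]{FK} which functions can occur as $\pi\mapsto\ad\pi F$. A different choice of pieces, given in Section \ref{remarks}, answers this question. We have not found the answer in the literature.

\begin{thm}\label{all}
A function $\phi\colon G(1,2)\to[0,1]$ has the form $\pi\mapsto\ad\pi F$ for a non-empty set $F\subseteq\R^2$ if and only if $\{\phi\geq s\}$ is a $G_\delta$ set for every $s$. In that case $F$ can be chosen compact with $\ad F=0$.
\end{thm}

\begin{cor}
Let $D\subset G(1,2)$ be countable and dense. The indicator function of the complement of $D$ has the form $\pi\mapsto\ad\pi F$, but the indicator function of $D$ does not.
\end{cor}

\begin{proof}
The complement of $D$ is a $G_\delta$ set and, by Baire's theorem, $D$ is not.
\end{proof}

\section{The construction and proof of Theorem \ref{main}}\label{proof}

\subsection{Reduction to dyadic shells}

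A \emph{shell} in $\R^d$ is a set $\{x : 2^m\leq|x|<2^{m+1}\}$ with $m\in\mathbb{Z}$. Our first lemma says that it is enough to test \eqref{def} inside shells. A similar logarithmic count is used in \cite{FK} to show that $\ad F=0$.

\begin{lma}\label{shells}
Let $E\subseteq\R^d$ be non-empty, $C>0$ and $s\geq0$. If $\#P\leq C\Delta(P)^s$ for every finite $P\subseteq E$ which lies in a single shell, then $\ad E\leq s$.
\end{lma}

\begin{proof}
Let $P\subseteq E$ be finite with at least two points, smallest distance $r$ and diameter $R$. Remove a point of least norm. The least remaining norm $a$ is at least $r/2$, so all remaining norms lie between $a$ and $a+R\leq3\Delta(P)a$. These points occupy at most $4+\log_2\Delta(P)$ shells, and hence
\[
\#P \ \leq \ 1+C\big(4+\log_2\Delta(P)\big)\Delta(P)^s.
\]
For each $t>s$ this is at most a constant multiple of $\Delta(P)^t$.
\end{proof}

\subsection{Blocks and their projections}

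Let $s_1,s_2,\dots$ be an enumeration of $\mathbb{Q}\cap(0,1]$ and put $\delta_n=2^{-n/s_n}$. Given $n$, let $c=2^{-1/s_n}\leq1/2$ and consider the Cantor construction which starts from $[0,1]$ and replaces each interval by its leftmost and rightmost closed subintervals of relative length $c$. Level $m$ consists of $2^m$ intervals of length $c^m$ with disjoint interiors. Let $A_n\subset[0,1]$ be the set of left endpoints at level $n$. It has $2^n$ points, any two of which are at least $c^n=\delta_n$ apart. We need the following standard estimate, with a constant independent of $n$.

\begin{lma}\label{cantor}
Every $Q\subseteq A_n$ satisfies $\#Q\leq12\Delta(Q)^{s_n}$.
\end{lma}

\begin{proof}
Suppose $\#Q\geq2$, with diameter in $(c^{m+1},c^m]$ and smallest distance in $(c^l,c^{l-1}]$. Then $Q$ meets at most three intervals of level $m$, and has at most one point in each interval of level $l$. Thus $\#Q\leq3\cdot2^{l-m}$, while $\Delta(Q)^{s_n}\geq2^{l-m-2}$.
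\end{proof}

Write $A_n=\{a_1,\dots,a_{2^n}\}$ in any order. Given $\omega\in G(1,2)$ and $M\geq8/\delta_n$, choose unit vectors $e\in\omega$ and $e'\in\omega^\perp$ and define the \emph{block}
\[
X(n,\omega,M) \ = \ \{x_1,\dots,x_{2^n}\}, \qquad x_j \ = \ a_je+M^je'.
\]
Since $M^j\leq|x_j|\leq2M^j$, we have $|x_j|\leq|x_{j+1}|/2$.

We metrise $G(1,2)$ by the angle $\angle(\pi,\omega)$, taken to be at most a right angle, and identify each line with $\R$ by a linear isometry.

\begin{lma}\label{block}
Let $X=X(n,\omega,M)$, $\rho>0$, $\pi\in G(1,2)$ and $\theta=\angle(\pi,\omega)$.
\begin{itemize}
\item[\textup{(a)}] If $\theta\leq M^{-2^n-1}$, then $\pi(\rho X)$ has $2^n$ points and spread at most $3/\delta_n$.
\item[\textup{(b)}] If $P\subseteq\pi(\rho X)$ lies in a single shell and $\#P\geq2$, then $\theta\leq1/M$ and $\#P\leq37\Delta(P)^{s_n}$.
\end{itemize}
\end{lma}

\begin{proof}
Put $y_j=\pi x_j=\pm a_j\cos\theta\pm M^j\sin\theta$, where the signs do not depend on $j$. Suppose that, for some $m\leq2^n$,
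\begin{equation}\label{small}
M^m\sin\theta \ \leq \ \tfrac12\delta_n\cos\theta.
\end{equation}
Then $\cos\theta>0$, and for $i<j\leq m$ we have $(M^j-M^i)\sin\theta\leq\frac12|a_i-a_j|\cos\theta$, so that
\[
\tfrac12|a_i-a_j|\cos\theta \ \leq \ |y_i-y_j| \ \leq \ \tfrac32|a_i-a_j|\cos\theta.
\]
Thus \eqref{small} implies that the map $a_j\mapsto\rho y_j$ is injective on $\{a_1,\dots,a_m\}$ and changes the spread of each subset by a factor between $1/3$ and $3$.

In (a) we have $M^{2^n}\tan\theta\leq2M^{2^n}\theta\leq2/M\leq\delta_n/2$. So \eqref{small} holds with $m=2^n$, and the claim follows from $\Delta(A_n)\leq1/\delta_n$.

In (b), let $m+1$ be the largest index with $\rho y_{m+1}\in P$, and take $j\leq m$ with $\rho y_j\in P$. These two points lie in the same shell, so
\begin{equation}\label{key}
M^{m+1}\sin\theta-\cos\theta \ \leq \ |y_{m+1}| \ \leq \ 2|y_j| \ \leq \ 2M^m\sin\theta+2\cos\theta.
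\end{equation}
Hence $(M-2)M^m\sin\theta\leq3\cos\theta$, which gives \eqref{small} because $M-2\geq6/\delta_n$. As $m\geq1$, we get $\theta\leq\tan\theta\leq1/M$. Moreover, $P\setminus\{\rho y_{m+1}\}$ is the image of a set $Q\subseteq\{a_1,\dots,a_m\}$ with $\Delta(Q)\leq3\Delta(P)$. By Lemma \ref{cantor},
\[
\#P \ = \ 1+\#Q \ \leq \ 1+12\big(3\Delta(P)\big)^{s_n} \ \leq \ 37\Delta(P)^{s_n}. \qedhere
\]
\end{proof}

\subsection{Construction of $F$}

Let $\phi\colon G(1,2)\to[0,1]$ be upper semi-continuous and put $M_n=8/\delta_n$. For each $n$ choose a finite, possibly empty, set $\Omega_n\subseteq\{\phi\geq s_n\}$ such that every line in $\{\phi\geq s_n\}$ is within angle $M_n^{-2^n-1}$ of a line in $\Omega_n$. The blocks $X(n,\omega,M_n)$ with $n\geq1$ and $\omega\in\Omega_n$ form a countable family with the following two properties.
\begin{itemize}
\item[(B1)] If $\phi(\pi)\geq s_n$, then the family contains a block $X(n,\omega,M)$ with $\angle(\pi,\omega)\leq M^{-2^n-1}$.
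\item[(B2)] If $\phi(\pi)<t$, then there is $N\geq1$ such that $s_n\leq t$ for every block $X(n,\omega,M)$ in the family with $n>N$ and $\angle(\pi,\omega)\leq1/M$.
\end{itemize}
The first holds by the choice of $\Omega_n$. The second holds because $\phi<t$ on a neighbourhood of $\pi$, while $s_n\leq\phi(\omega)$ and $1/M_n\leq2^{-n}$. From here on we use nothing else about $\phi$ or the family.

If $\phi\equiv0$, take $F=\{0\}$. Otherwise list the blocks as $X_1,X_2,\dots$ and let
\[
F \ = \ \{0\}\cup\bigcup_{k\geq1}F_k, \qquad F_k \ = \ \rho_kX_k,
\]
where the numbers $\rho_k>0$ are chosen in turn, so small that for all $z\in F_k$ and $x,y\in F_1\cup\dots\cup F_{k-1}$ we have $|z|\leq|x|/2$ and
\begin{equation}\label{scale}
|z| \ \leq \ \tfrac12\min_{\pi\in G(1,2)}\max\{|\pi x|,|\pi y|\} \quad \text{if $x,y$ are linearly independent.}
\end{equation}
This is possible: there are finitely many pairs $x,y$, and each minimum is positive because $G(1,2)$ is compact and no projection annihilates two independent vectors.

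The non-zero points of $F$ form a \emph{lacunary} sequence, that is, each has norm at most half that of its predecessor. In particular $F$ is compact.

\begin{lma}\label{two}
For every $\pi\in G(1,2)$, each shell meets $\pi F_k$ for at most two values of $k$.
\end{lma}

\begin{proof}
Let $x\in F_i$, $y\in F_j$ and $z\in F_k$ with $i<j<k$. If $y$ is a multiple of $x$, then $|\pi y|\leq\frac12|\pi x|$. Otherwise $|\pi z|\leq\frac12\max\{|\pi x|,|\pi y|\}$ by \eqref{scale}. In neither case can $\pi x$, $\pi y$ and $\pi z$ lie in one shell.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Each shell contains at most one point of $F$, so $\ad F=0$ by Lemma \ref{shells}. Now fix $\pi\in G(1,2)$.

We first show that $\ad\pi F\geq\phi(\pi)$, for which we may assume $\phi(\pi)>0$. Let $0<t<\phi(\pi)$. There are infinitely many $n$ with $t<s_n<\phi(\pi)$. For each of them, (B1) and Lemma \ref{block}(a) give a subset of $\pi F$ with $2^n$ points and spread at most $3/\delta_n\leq3\cdot2^{n/t}$. Hence $\ad\pi F\geq t$ by \eqref{def}, and we let $t\uparrow\phi(\pi)$.

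For the reverse inequality, let $t>\phi(\pi)$ and take $N$ from (B2). Suppose that $P\subseteq\pi F_k$ lies in a single shell, where $X_k=X(n,\omega,M)$. If $\#P>2^N$, then $n>N$, and Lemma \ref{block}(b) gives both $\angle(\pi,\omega)\leq1/M$ and $\#P\leq37\Delta(P)^{s_n}$. In this case $s_n\leq t$ by (B2). So, whatever the size of $P$,
\[
\#P \ \leq \ (2^N+37)\Delta(P)^t.
\]
By Lemma \ref{two}, the same bound with twice the constant holds for every finite $P\subseteq\pi F$ which lies in a single shell. Lemma \ref{shells} gives $\ad\pi F\leq t$, and we let $t\downarrow\phi(\pi)$. \hfill\qed

\section{Final remarks}\label{remarks}

Upper semi-continuity served only to produce a countable family of blocks satisfying (B1) and (B2). Letting $M$ depend on $\omega$ as well as on $n$ produces such a family for every function that can be attained at all.

\begin{proof}[Proof of Theorem \ref{all}]
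Let $F\subseteq\R^2$ be non-empty, and let $U(C,t)$ be the set of $\pi$ such that $\#P>C\Delta(P)^t$ for some finite $P\subseteq\pi F$. This set is open. Indeed, write $P=\pi Y$ with $Y\subseteq F$ and $\#Y=\#P$. Every $\pi'$ near $\pi$ is injective on $Y$, and $\Delta(\pi'Y)\to\Delta(P)$ as $\pi'\to\pi$. By \eqref{def}, for $s>0$,
\[
\{\pi : \ad\pi F\geq s\} \ = \ \bigcap_{C\in\mathbb{N}}\ \bigcap_{t\in\mathbb{Q}\cap[0,s)}U(C,t),
\]
which is a $G_\delta$ set.

Conversely, suppose that every $\{\phi\geq s\}$ is a $G_\delta$ set. For each $i$, write $\{\phi<s_i\}$ as the union of closed sets $K_{i,1}\subseteq K_{i,2}\subseteq\cdots$, and put
\[
K_n \ = \ \bigcup\,\{K_{i,n} \ : \ i\leq n \text{ and } s_i\leq s_n\}.
\]
This set is closed and disjoint from $\{\phi\geq s_n\}$. For each $\omega\in\{\phi\geq s_n\}$ choose $M=M(n,\omega)\geq8/\delta_n$ so large that $\angle(\pi,\omega)>1/M$ for all $\pi\in K_n$. The open arcs with centre $\omega$ and radius $M(n,\omega)^{-2^n-1}$ cover $\{\phi\geq s_n\}$, and by the Lindel\"of property countably many of them suffice. The corresponding blocks, taken over all $n$, form a countable family satisfying (B1).

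To check (B2) we may assume $\phi(\pi)<t<1$. Choose $i$ with $\phi(\pi)<s_i<t$ and then $N\geq i$ with $\pi\in K_{i,N}$. If $n>N$ and $s_n>t$, then $\pi\in K_n$, so every block $X(n,\omega,M)$ in the family has $\angle(\pi,\omega)>1/M$. This proves (B2), and the rest of Section \ref{proof} applies without change.
\end{proof}

\end{document}
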